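\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cH{{\mathcal H}}
\newcommand\cF{{\mathcal F}}
\newcommand\cT{{\mathcal T}}
\newcommand\cE{{\mathcal E}}
\newcommand\jx{\langle x\rangle}
\newcommand\cur{{\mathbf j}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\newcommand\vext{v_{\mathrm{ext}}}
\newcommand\vks{v_{\mathrm{KS}}}
\newcommand\step[1]{\medskip\noindent{\bf Step #1.}\quad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Kohn--Sham potential on the whole space]{Existence and uniqueness of the time-dependent Kohn--Sham potential on the whole space}
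\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, locally in time, the inverse problem of time-dependent density functional theory for $N$ fermions in $\R^d$ with a smooth interaction and a density that decays like a power. Given an initial state and a compatible time-dependent density in suitable weighted classes, we construct an external potential that produces this density, and we show that it is unique up to a function of time. We deduce that, for a dense class of initial states, the density of the interacting system is reproduced by $N$ Kohn--Sham orbitals. Neither analyticity nor smallness is assumed. For exponentially decaying densities, a bounded potential vanishing at infinity need not exist.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with an inverse problem for the Schr\"odinger equation of $N\ge 2$ fermions in $\R^d$, $d\ge 1$,
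\begin{equation}\label{SE}
\begin{cases}
i\Psi_t+\Delta_X\Psi=(V+W)\Psi\\ \Psi(0)=\Psi_0,
\end{cases}
\qquad V=\sum_{j=1}^N v(t,x_j),\quad W=\sum_{j<k}w(x_j-x_k).
\end{equation}
Here $\Psi_0$ is antisymmetric in $X=(x_1,\dots,x_N)$, the external potential $v$ is real, and the interaction $w$ is real and even. The density of $\Psi$ is
\begin{equation*}
\rho_\Psi(x)=N\int_{\R^{d(N-1)}}|\Psi(x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N .
\end{equation*}
Given $w$, $\Psi_0$ and a function $\rho(t,x)$, one asks whether there is a potential $v$ such that $\rho_{\Psi(t)}=\rho(t)$, and whether $v$ is unique up to a function of $t$. Time-dependent density functional theory is built on a positive answer. When $w=0$ and $\rho$ is the density of an interacting system, $v$ is called the Kohn--Sham potential.

The classical arguments, due to Runge and Gross~\cite{RG} for uniqueness and to van Leeuwen~\cite{vL} for existence, use Taylor series in $t$. The first one is made rigorous in~\cite[Theorem~3]{FLLS}, for smooth data and for potentials whose difference is analytic in $t$. The second one only gives a formal series. The fixed-point scheme of~\cite{RvL} (see also the review~\cite{RPvL}) avoids Taylor series, but assumes a bound on a response function. On a finite lattice, the problem becomes a system of ordinary differential equations~\cite{FT}. In the continuum, the first complete results are those of Lauritsen, Lewin and Oldenburg. They proved local existence and uniqueness for densities that are analytic in space, with the Coulomb interaction allowed~\cite{LLO1,LLO2}, and then for densities of Sobolev regularity~\cite{LLO3}.

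These last results are set on the torus, where a continuous positive density is bounded away from zero. A finite system, however, lives in $\R^d$ and has an integrable density. To the best of our knowledge, no existence theorem is available in this setting, except for a single orbital, where the problem reduces to an elliptic equation for the phase. The difficulty is visible in the force balance equation~\eqref{force} below: in order to recover $v$ from $\Psi$, one has to invert the operator $\dv(\rho\nabla\,\cdot\,)$. Thus~\eqref{SE} becomes a nonlinear Schr\"odinger equation (a point of view taken in~\cite{MTWB}), whose nonlinearity is singular at $\rho=0$, and this value is always approached at infinity.

Cazenave and Naumkin~\cite{CN} dealt with the singularity of $|u|^\alpha u$ at $u=0$ by constructing solutions that remain bounded below by a multiple of $\jx^{-n}$, where $\jx=(1+|x|^2)^{1/2}$. We use their idea to solve the inverse problem on $\R^d$. The statements require a few definitions. We assume throughout that
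\begin{equation}\label{hw}
|\nabla^k w(x)|\le C_k\jx^{-1-k}\quad\text{for all }k\ge 0,
\end{equation}
which allows $w=0$ and the soft Coulomb interaction $w=\jx^{-1}$. We write $X=(x,y)$ with $x=x_1$, and we regard $\Psi$ as a function of $x$ with values in $\cH=L^2(\R^{d(N-1)})$. The scalar product $(\cdot,\cdot)$ of $\cH$ is $N$ times the usual one and is antilinear on the left. Its norm is denoted by $|\cdot|$, and $\nabla$, $\Delta$, $\dv$ act on $x$ only. The density and the current are then
\begin{equation*}
\rho_\Psi=|\Psi|^2,\qquad \cur_\Psi=2\Im(\Psi,\nabla\Psi).
\end{equation*}
We fix a real number $n$ and integers $m,K,J$, with $J$ even, such that
\begin{equation}\label{par}
n>\frac d2+1,\qquad m\ge 2d+3,\qquad K\ge n+2m,\qquad J\ge K+2n+m,
\end{equation}
and we set
\begin{equation*}
a_k=\min\Bigl\{\min\{k,m\}-\frac d2-\frac14,\ \frac{J-k}2-n\Bigr\},\qquad 0\le k\le J.
\end{equation*}
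For $p\in\R$ and $0\le\ell\le J$, the space $Z^\ell_p$ of scalar or $\cH$-valued functions on $\R^d$ is defined by the norm
\begin{equation*}
\|f\|_{Z^\ell_p}=\|\jx^pf\|_{L^\infty}+\sum_{k=0}^\ell\|\jx^{p+a_k}\nabla^kf\|_{L^2}.
\end{equation*}
Finally, let $\mu=(\langle x_1\rangle^{-2}+\langle x_2\rangle^{-2})^{-1/2}$, which is comparable to $\min\{\langle x_1\rangle,\langle x_2\rangle\}$. We denote by $\cX$ the space of antisymmetric functions for which the norm
\begin{equation*}
\|\Psi\|_\cX=\|\Psi\|_{Z^J_n}+\|\Psi\|_\cY,\qquad
\|\Psi\|_\cY=\sum_{k=0}^K\|\mu^{\min\{n+m,K-k\}}\nabla^k_{x_1,x_2}\Psi\|_{L^2},
\end{equation*}
is finite. We denote by $\cX_\infty$ the set of antisymmetric functions such that $\jx^{n+k}|\nabla^k\Psi|\in L^\infty$ and $\mu^\ell\nabla^k_{x_1,x_2}\Psi\in L^2$ for all $k,\ell\ge0$.

\begin{rem}\label{remX}
We record a few facts about these spaces.
\begin{enumerate}[{\rm (i)}]
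\item By~\eqref{par}, we have $-n=a_J\le a_k\le m-\frac34$, $a_{J-1}=\frac12-n$, and
\begin{equation}\label{ak}
a_k=k-\tfrac d2-\tfrac14\ \text{ if }k\le m,\qquad a_k-\tfrac12\le a_{k+1}\le a_k\ \text{ if }m\le k<J.
\end{equation}
Moreover, $Z^{J-1}_0\hookrightarrow W^{K,\infty}(\R^d)$ by~\eqref{pt2}.
\item For every choice of $m,K,J$, we have $\cX_\infty\subset\cX$. The norm of $\cY$ expresses that two particles are unlikely to be far from the origin simultaneously.
\item The states $\Psi_0\in\cX_\infty$ that satisfy
\begin{equation}\label{low0}
\inf_{x\in\R^d}\jx^{2n}\rho_{\Psi_0}(x)>0
\end{equation}
are dense in the antisymmetric part of every $H^s(\R^{dN})$. Indeed, let $\Psi$ be smooth, antisymmetric and supported in $\{\max_j|x_j|<R\}$. Let $\Theta$ be the Slater determinant of an orthonormal family made of $c\jx^{-n}$ and of $N-1$ functions in $C^\infty_{\rm c}(\{|x|>R\})$. Since $\Psi$ and $\Theta$ have disjoint supports, $\Psi+\delta\Theta\in\cX_\infty$ satisfies~\eqref{low0} for all $\delta\ne0$.
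\end{enumerate}
\end{rem}

We call a function $\rho$ on $[0,T_0]\times\R^d$ an \emph{admissible density} if $\int\rho(t,x)\,dx$ does not depend on $t$ and if, for some $c,C>0$ and all $0\le k\le J+1$,
\begin{equation}\label{adm}
\rho\ge c\jx^{-2n},\qquad |\nabla^k\rho|+|\nabla^k\rho_t|+\jx^{\frac52}|\nabla^k\rho_{tt}|\le C\jx^{-2n-k},
\end{equation}
the derivatives being taken in the sense of distributions. We prove two theorems.

\begin{thm}\label{T1}
Assume~\eqref{hw} and~\eqref{par}. Let $\rho$ be an admissible density on $[0,T_0]\times\R^d$ and let $\Psi_0\in\cX$ satisfy
\begin{equation}\label{comp}
\rho(0)=\rho_{\Psi_0},\qquad \rho_t(0)=-\dv\cur_{\Psi_0}.
\end{equation}
Then there are $T\in(0,T_0]$ and a real potential $v\in L^\infty((0,T),Z_0^{J-1})$ such that the solution $\Psi$ of~\eqref{SE} is bounded in $\cX$ and
\begin{equation}\label{goal}
\rho_{\Psi(t)}=\rho(t)\quad\text{for all }0\le t\le T.
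\end{equation}
If $d\ge2$, one can choose $v$ so that $v(t,x)\to0$ as $|x|\to\infty$. Every real potential in $L^1((0,T),W^{K,\infty}(\R^d))$ for which~\eqref{goal} holds differs from $v$ by a function of $t$.
\end{thm}

\begin{thm}\label{T2}
Assume~\eqref{hw} and~\eqref{par}. Let $\Psi_0\in\cX_\infty$ satisfy~\eqref{low0} and $\int\rho_{\Psi_0}=N$. Let $\vext$ be real and measurable on $[0,1]\times\R^d$, with $|\nabla^k\vext|\le C_k\jx^{-1-k}$ for all $k\ge0$, and let $\Psi$ be the solution of~\eqref{SE} with $v=\vext$.
\begin{enumerate}[{\rm (i)}]
\item There are orthonormal functions $\varphi_1,\dots,\varphi_N$ whose Slater determinant $\Phi_0$ belongs to $\cX$ and satisfies $\rho_{\Phi_0}=\rho_{\Psi_0}$ and $\dv\cur_{\Phi_0}=\dv\cur_{\Psi_0}$.
\item For every such family, there are $T>0$ and a real $\vks\in L^\infty((0,T),W^{K,\infty}(\R^d))$, unique up to a function of $t$, such that the solutions of
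\begin{equation}\label{KS}
i\partial_t\phi_j+\Delta\phi_j=\vks\phi_j,\qquad \phi_j(0)=\varphi_j
\end{equation}
satisfy $\sum_{j=1}^N|\phi_j(t)|^2=\rho_{\Psi(t)}$ for all $0\le t\le T$.
\end{enumerate}
\end{thm}

\begin{rem}
The scope of Theorems~\ref{T1} and~\ref{T2} calls for several observations.
\begin{enumerate}[{\rm (i)}]
\item Conditions~\eqref{comp} are necessary, by~\eqref{cont} below. The state $\Psi_0$ may be correlated and of any size, and $n$ may be arbitrarily large.

\item Apart from the restriction $T\le T_0$, the time $T$ in Theorem~\ref{T1} depends only on the fixed parameters, on $w$, on $\|\Psi_0\|_\cX$ and on the constants in~\eqref{adm}. Thus the solution can be continued as long as it remains bounded in $\cX$.

\item The power $\jx^{-2n}$ cannot be replaced by an exponential. For $w=0$ and a stationary density proportional to $e^{-2\jx}$, there is a smooth compatible state for which no bounded potential vanishing at infinity exists, on any time interval. See Proposition~\ref{Pexp}.

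\item The Coulomb singularity is excluded by~\eqref{hw}, so our results do not contain those of~\cite{LLO1,LLO2}. Exponentially decaying bound states are excluded by~\eqref{low0}. They can be approximated as in Remark~\ref{remX}~(iii), but we obtain no uniform time of existence along the approximation.

\item In Theorem~\ref{T1}, antisymmetry serves only to exchange variables. The same proof applies to bosons and to particles with spin.

\item In the existence part of Theorem~\ref{T2}, a uniform field $E(t)\cdot x$ with $E$ bounded can be added to both potentials. Indeed, let $\xi''=-2E$ and $\xi(0)=\xi'(0)=0$. Translating every $x_j$ by $\xi(t)$ and multiplying by $\exp(\frac i2\sum_j\xi'\cdot x_j)$ changes $v(t,x)$ into $v(t,x-\xi)+E\cdot x-\frac14|\xi'|^2$, whatever the interaction.
\end{enumerate}
\end{rem}

Let us describe the proof. The density $\sigma=\rho_\Psi$ of a solution of~\eqref{SE} satisfies the continuity equation
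\begin{equation}\label{cont}
\sigma_t=-\dv\cur_\Psi=-2\Im(\Psi,\Delta\Psi)
\end{equation}
and the force balance equation (see~\cite{vL,RPvL})
\begin{equation}\label{force}
\sigma_{tt}+\Delta^2\sigma=2\dv(\sigma\nabla v)+Q(\Psi,\Psi),
\end{equation}
where
\begin{equation*}
Q(\Phi,\Psi)=4\sum_{\alpha,\beta=1}^d\partial_\alpha\partial_\beta\Re(\partial_\alpha\Phi,\partial_\beta\Psi)+2\dv\Re(\Phi,(\nabla W)\Psi).
\end{equation*}
If $\Delta\Psi$ decays at least as fast as $\Psi$, then~\eqref{cont} shows that~\eqref{low0} persists for a short time. This decay is propagated by a chain of weighted $L^2$ estimates, whose weights decrease until the highest derivative carries no weight at all. Both observations are taken from~\cite{CN}, and the space $Z^J_n$ is modeled on the one used there. We need in addition that the first derivatives decay faster than $\Psi$. Together with the lower bound, this is what makes the solution $v$ of~\eqref{force} a bounded function.

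In contrast with~\cite{CN}, a direct contraction argument fails, because~\eqref{force} gives $v$ one derivative less than $\Psi$. This loss is also present on the torus, where it is overcome in~\cite{LLO3}. We compensate for it with~\eqref{cont}, which shows that the component of the highest derivatives of $\Psi$ along $i\Psi$ is smoother than expected. Cancellations of this kind are classical for Schr\"odinger maps~\cite{SSB}, and we claim no novelty for the cancellation itself. In order to exploit it in weighted spaces, we replace the constraint $\sigma=\rho$ by
\begin{equation}\label{damp}
\partial_t(\sigma-\rho)=-\eps\dv(\rho(0)\nabla v).
\end{equation}
The potential then acts as a friction, much as in Kostin's equation~\cite{Ko}. For fixed $\eps>0$ no derivative is lost, and $\Psi$ still solves~\eqref{SE} with a real potential. Moreover, $\sigma-\rho$ solves a plate equation with damping $2/\eps$, whose dissipation bounds $v$ independently of $\eps$.

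Section~\ref{sLin} contains the estimates for~\eqref{SE} with a given potential. In Section~\ref{sEll} we invert $\dv(\rho\nabla\,\cdot\,)$, and in Section~\ref{sNL} we estimate the terms of~\eqref{force}. The two theorems are proved in Section~\ref{sPr}. The pointwise and product estimates in $Z^\ell_p$ are gathered in Appendix~\ref{sApp}.

\medskip\noindent{\bf Notation.}
We write $\nabla^kf$ for the tensor of all derivatives of order $k$. The space $L^p((0,T),Z)$ consists of the jointly measurable functions whose norm in $Z$ belongs to $L^p(0,T)$. For real $v\in L^1((0,T),L^\infty)$, the solution of~\eqref{SE} is the unique solution in $C([0,T],L^2)$. As indices, $R$ and $S$ run over $\{1,2,4,\dots\}$. We set $U_1=\{|x|<2\}$, $U_R=\{R\le|x|<2R\}$ for $R\ge2$, and $\widetilde U_R=U_{R/2}\cup U_R\cup U_{2R}$, with $U_{1/2}=\emptyset$.

\section{Weighted estimates for the many-body equation}\label{sLin}

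In this section the potential is given. The following proposition contains what we need to know about the corresponding solution.

\begin{prop}\label{Plin}
Let $T>0$ and $\Psi_0\in\cX$, and let $\Psi$ be the solution of~\eqref{SE}.
\begin{enumerate}[{\rm (i)}]
\item The map $v\mapsto\Psi$ is bounded and Lipschitz from bounded sets of $L^1((0,T),Z^J_0)$ into $L^\infty((0,T),\cX)$.
\item If $v\in L^1((0,T),W^{K,\infty})$, then~\eqref{cont} and~\eqref{force} hold, and on $[0,T]\times\R^d$
\begin{equation}\label{ptw}
|\Psi|+|\nabla\Psi|+|\nabla^2\Psi|+\jx\,|(\nabla W)\Psi|\le C\jx^{-n}.
\end{equation}
\end{enumerate}
\end{prop}

We begin with a form of the weighted $L^2$ estimate of~\cite[Section~2]{CN}.

\begin{lem}\label{Len}
Let either $\omega=\langle x-z\rangle$ with $z\in\R^d$ and $D=\nabla$, or $\omega=\mu$ and $D=\nabla_{x_1,x_2}$. Let $\nu_0,\dots,\nu_L\ge0$ satisfy $\nu_L=0$ and $|\nu_{k+1}-\nu_k|\le1$, and set
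\begin{equation*}
\|f\|_*^2=\sum_{k=0}^L\|\omega^{\nu_k}D^kf\|_{L^2}^2 .
\end{equation*}
If $f\in L^\infty((0,T),L^2)$ solves $if_t+\Delta_Xf=h$, and if $\|f(0)\|_*+\int_0^T\|h\|_*<\infty$, then
\begin{gather}
\|f(t)\|_*\le e^{Ct}\Bigl(\|f(0)\|_*+\int_0^t\|h\|_*\Bigr),\label{en1}\\
\frac d{dt}\|\omega^{\nu_k}D^kf\|_{L^2}^2\le C\|f\|_*^2+2\Im(\omega^{\nu_k}D^kf,\omega^{\nu_k}D^kh)_{L^2}\label{en2}
\end{gather}
for $0\le k\le L$, with $C$ independent of $z$. For the first weight, the same holds for functions of $x$ alone.
\end{lem}

\begin{proof}
By truncation and mollification, Schwartz functions are dense for $\|\cdot\|_*$, so we may assume that $f(0)$ and $h$ are of Schwartz class. Both weights are bounded below and have bounded gradient. After one integration by parts, the contribution of $\Delta_Xf$ to the left-hand side of~\eqref{en2} is at most
\begin{equation*}
C\nu_k\|\omega^{\nu_k}D^kf\|_{L^2}\|\omega^{\nu_k-1}D^{k+1}f\|_{L^2}.
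\end{equation*}
This vanishes for $k=L$ and is bounded by $C\|f\|_*^2$ for $k<L$. Hence~\eqref{en2} holds, and~\eqref{en1} follows by summation and Gronwall's lemma.
\end{proof}

The derivatives of $W$ do not decay as $|x|\to\infty$ when another particle stays close to $x$. This is the reason for the norm of $\cY$. Let $\Omega=\{X:\max_{j\ge2}|x_j|\ge|x|/2\}$. It follows from~\eqref{hw} that, pointwise in $X$,
\begin{equation}\label{Wb}
|\nabla^jW|\le C\jx^{-1-j}+C\one_\Omega,\qquad j\ge1.
\end{equation}
Since $\jx\le C\mu$ where $|x_2|\ge|x|/2$, every antisymmetric $\Psi$ satisfies
\begin{equation}\label{Om}
\sum_{k\le m}\|\jx^{n+m}\one_\Omega\nabla^k\Psi\|_{L^2}+\sum_{k\le m-d}\sup_x\jx^{n+m}|\one_\Omega\nabla^k\Psi|\le C\|\Psi\|_\cY .
\end{equation}
(For the second sum, fix $x$ and apply Sobolev's inequality on the unit ball centered at $x$ to the $\cH$-valued function $x'\mapsto\one_\Omega(x,\cdot)\nabla^k\Psi(x',\cdot)$.)

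\begin{lem}\label{Lmul}
For antisymmetric $\Psi$ and $0\le\ell\le J$, we have
\begin{gather*}
\|V\Psi\|_{Z^\ell_n}\le C\|v\|_{Z^\ell_0}\|\Psi\|_{Z^\ell_n},\qquad \|W\Psi\|_{Z^J_n}\le C\|\Psi\|_\cX,\\
\|V\Psi\|_\cY\le C\|v\|_{W^{K,\infty}}\|\Psi\|_\cY,\qquad \|W\Psi\|_\cY\le C\|\Psi\|_\cY .
\end{gather*}
\end{lem}

\begin{proof}
The last two estimates follow from Leibniz's rule, since the exponents of $\mu$ do not increase with $k$. In the first one, we use~\eqref{pr1} for $v(x_1)$. For $j\ge2$, $v(x_j)$ is a bounded operator on $\cH$ that does not depend on $x$.

Since $W$ is bounded, it remains to estimate $\jx^{n+a_k}\nabla^{k-j}W\,\nabla^j\Psi$ in $L^2$ for $j<k$. We apply~\eqref{Wb}. The first term of~\eqref{Wb} is acceptable because $a_k\le a_j+k-j$. For the second one, we use $a_k\le a_j$ if $j\ge m$, and we use $a_k\le m$ and~\eqref{Om} if $j<m$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{Plin}$]
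(i) By Lemma~\ref{Len}, the group $e^{it\Delta_X}$ is bounded, for $|t|\le T$, in the norm of $\cY$ and in the $L^2$ part of the norm of $Z^J_n$. Since $e^{it\Delta_y}$ is unitary on $\cH$, we have for $t\ge0$
\begin{equation*}
|e^{it\Delta_X}f(x)|\le|f(x)|+\int_0^t|\Delta e^{is\Delta_X}f(x)|\,ds ,
\end{equation*}
and the integrand is at most $C\jx^{-n-\frac74}\|f\|_\cX$ by~\eqref{pt1}. Thus the group is bounded on $\cX$. By Lemma~\ref{Lmul} and~\eqref{pt2}, the operators $V$ and $W$ have norms at most $C\|v\|_{Z^J_0}$ and $C$ on $\cX$. Therefore the series obtained by iterating Duhamel's formula converges in $L^\infty((0,T),\cX)$, and its sum is bounded and Lipschitz on bounded sets of potentials. (The time integrals are taken in $L^2$. Minkowski's inequality applies because the norm of $\cX$ is lower semicontinuous on $L^2$.)

(ii) The same iteration shows that $\Psi$ is bounded in $\cY$, hence in $H^K(\R^{dN})$ by antisymmetry. This justifies differentiating $\sigma$ and $\cur_\Psi$ in time. The operator $\Delta_y$ is symmetric on $\cH$ and commutes with $\nabla$, so it does not contribute. We obtain~\eqref{cont} and
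\begin{equation*}
\partial_t\cur_\Psi=\nabla\Delta\sigma-4\sum_\alpha\partial_\alpha\Re(\partial_\alpha\Psi,\nabla\Psi)-2\sigma\nabla v-2(\Psi,(\nabla W)\Psi),
\end{equation*}
which gives~\eqref{force}.

Next, let $\eta\in C^\infty_{\rm c}(\R^d)$ satisfy $\sum_{z\in\Z^d}\eta(x-z)=1$, and let $\Psi^z$ be the solution with the (not antisymmetric) initial value $\eta(x-z)\Psi_0$. We use the norm of Lemma~\ref{Len} with $\omega=\langle x-z\rangle$, $L=K$ and $\nu_k=K-k$. In this norm, $V+W$ is bounded by $C(1+\|v\|_{W^{K,\infty}})$, and $\|\Psi^z(0)\|_*\le C\langle z\rangle^{-n}$ by~\eqref{pt2}. Hence $\|\Psi^z(t)\|_*\le C\langle z\rangle^{-n}$, and Sobolev's inequality on unit balls gives
\begin{equation*}
|\nabla^k\Psi^z(t,x)|\le C\langle z\rangle^{-n}\langle x-z\rangle^{-(K-d-2)},\qquad k\le2.
\end{equation*}
Since $K-d-2>n+d$, the sum over $z$ is at most $C\jx^{-n}$. The last term in~\eqref{ptw} is now estimated by~\eqref{Wb} and~\eqref{Om}.
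\end{proof}

\section{An elliptic estimate}\label{sEll}

We study the equation
\begin{equation}\label{ell}
\dv(\varrho\nabla v)=F
\end{equation}
for real functions, where $\varrho=\rho(t)$ is an admissible density at a fixed time. All constants depend on $\varrho$ only through those in~\eqref{adm}. For $0\le\ell\le J-2$, the Hilbert space $\cF^\ell$ is defined by
\begin{equation*}
\|F\|_{\cF^\ell}^2=\sum_{k=0}^\ell\|\jx^{2n+b_k}\nabla^kF\|_{L^2}^2,\qquad
b_k=\begin{cases}a_{k+2}+\frac12&\text{if }k\le d,\\ a_{k+2}&\text{if }k>d.\end{cases}
\end{equation*}
By~\eqref{ak}, whenever the terms are defined,
\begin{equation}\label{bk}
|b_{k+1}-b_k|\le1,\qquad b_k\le a_{k+3}+\tfrac12,\qquad b_k\le\min\{m,\,k+\tfrac94-\tfrac d2\}.
\end{equation}
We say that $f\in H^1_{\rm loc}$ has finite energy if $\jx^{-n}\nabla f\in L^2$. We denote by $\cE$ the space of such functions that have zero mean on the unit ball $B_1$. They satisfy Hardy's inequality
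\begin{equation}\label{hardy}
\|\jx^{-n-1}f\|_{L^2}\le C\|\jx^{-n}\nabla f\|_{L^2},\qquad f\in\cE.
\end{equation}
Indeed, $-\dv(x\jx^{-2n-2})\ge c\jx^{-2n-2}-C\one_{\{|x|<R_0\}}$ for some $c,R_0>0$. We multiply by $f^2$ and integrate by parts on a large ball. The boundary term has the favorable sign, and~\eqref{hardy} follows from the inequalities of Cauchy--Schwarz and Poincar\'e. Therefore, if $\jx^{n+1}F\in L^2$, there is a unique $\cT F\in\cE$ such that
\begin{equation}\label{weak}
\int\varrho\nabla\cT F\cdot\nabla f=-\int Ff\quad\text{for all }f\in\cE .
\end{equation}
(See~\cite{PR} for an earlier treatment of~\eqref{ell} in spaces weighted by the density.) The operator $\cT$ is symmetric, and
\begin{equation}\label{TF}
\dv(\varrho\nabla\cT F)=F-\frac{\one_{B_1}}{|B_1|}\int F .
\end{equation}
If $\int F=0$, then $\cT F$ solves~\eqref{ell}, and~\eqref{weak} holds for all $f$ of finite energy. Conversely, let $v\in\cE$ solve~\eqref{ell} in the sense of distributions. By~\eqref{hardy} and truncation, every function of finite energy can be used as a test function, so that $\int F=0$ and $v=\cT F$.

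\begin{prop}\label{Pell}
Suppose $\jx^{n+1}F\in L^2$ and $\int F=0$, and let $v=\cT F$.
\begin{enumerate}[{\rm (i)}]
\item If $F\in\cF^\ell$ with $\ell\in\{J-3,J-2\}$, then $\|v\|_{Z_0^{\ell+2}}\le C\|F\|_{\cF^\ell}$. If moreover $d\ge2$, then $v$ has a limit at infinity.
\item We have
\begin{equation}\label{dual}
\sum_{k=0}^2\|\jx^{k-n-2}\nabla^kv\|_{L^2}+\|\jx^{-n}\nabla^3v\|_{L^2}\le C\bigl(\|\jx^nF\|_{L^2}+\|\jx^n\nabla F\|_{L^2}\bigr).
\end{equation}
\end{enumerate}
\end{prop}

The coefficients $R^{2n}\varrho(R\,\cdot)$ are bounded below and bounded in $W^{J+1,\infty}$ on $R^{-1}\widetilde U_R$, uniformly in $R$. After rescaling, the interior estimates for a solution of~\eqref{ell} (see~\cite[Chapter~8]{GT}) therefore read
\begin{gather}
\|v\|_{L^\infty(U_R)}\le CR^{-\frac d2}\|v\|_{L^2(\widetilde U_R)}+CR^{2n+2}\|F\|_{L^\infty(\widetilde U_R)},\label{int1}\\
\sum_{j\le k}R^j\|\nabla^jv\|_{L^2(U_R)}\le C\|v\|_{L^2(\widetilde U_R)}+C\sum_{j\le k-2}R^{2n+2+j}\|\nabla^jF\|_{L^2(\widetilde U_R)}\label{int2}
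\end{gather}
for $2\le k\le J$. The global information comes from the next lemma, in which we set $[f]_{p,R}=R^{-d/p}\|f\|_{L^p(U_R)}$ and $\lambda=n+1-\frac d2>2$.

\begin{lem}\label{Lgreen}
If $\jx^{n+1}F\in L^2$ and $p\in\{2,\infty\}$, then
\begin{equation}\label{green}
[\cT F]_{p,R}\le C\sum_S\min\{1,(R/S)^\lambda\}\,S^{2n+2}[F]_{p,S}.
\end{equation}
If $d\ge2$ and $F$ is supported in one of the sets $U_S$, then $\cT F$ has a limit at infinity.
\end{lem}

\begin{proof}
It suffices to consider $F$ supported in $U_S$ with $S^{2n+2}[F]_{p,S}=1$. Let $v=\cT F$. By~\eqref{hardy} and~\eqref{weak},
\begin{equation*}
\|\jx^{-n-1}v\|_{L^2}\le C\|\jx^{n+1}F\|_{L^2}\le CS^{-\lambda},
\end{equation*}
so that $[v]_{2,R}\le C(R/S)^\lambda$ for all $R$. If $p=\infty$, the same bound holds for $[v]_{\infty,R}$. This follows from~\eqref{int1} applied to~\eqref{TF}, since $|\int F|\le CS^{-2\lambda}$. Thus~\eqref{green} holds for $R\le2S$.

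The right-hand side of~\eqref{TF} vanishes for $|x|\ge2S$, so~\eqref{int1} gives $|v|\le C$ on the sphere $|x|=4S$, for both values of $p$. For $s\ge4S$, let $v^+(s)$ and $v^-(s)$ be the maximum and the minimum of $v$ on the sphere $|x|=s$. The function $f=\one_{\{|x|>s\}}(v-v^+(s))_+$ belongs to $\cE$, and~\eqref{weak} gives $\int\varrho|\nabla f|^2=0$. Hence $f=0$. Arguing likewise with $-v$, we find
\begin{equation*}
v^-(s)\le v(x)\le v^+(s)\quad\text{for }|x|\ge s.
\end{equation*}
The choice $s=4S$ proves~\eqref{green} for $R\ge4S$.

We also see that $v^\pm$ are monotone and bounded. If $d\ge2$, spheres are connected, and Harnack's inequality for $v-v^-(s)$ yields
\begin{equation*}
v^+(2s)-v^-(s)\le C(v^-(2s)-v^-(s)).
\end{equation*}
The right-hand side tends to $0$ as $s\to\infty$, so $v^+$ and $v^-$ have the same limit.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{Pell}$]
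(i) Since $b_k=k+\frac94-\frac d2$ for $k\le d$, Sobolev's inequality on $U_S$ gives
\begin{equation*}
S^{2n+2}[F]_{\infty,S}\le CS^{-\frac14}\|F\|_{\cF^\ell}.
\end{equation*}
By Lemma~\ref{Lgreen}, the series $v=\sum_S\cT(\one_{U_S}F)$ converges uniformly. It follows that $\|v\|_{L^\infty}\le C\|F\|_{\cF^\ell}$, and that $v$ has a limit at infinity if $d\ge2$. For $2\le k\le\ell+2$, we multiply~\eqref{int2} by $R^{a_k-k}$. The sequence $a_k-k$ is nonincreasing, so the right-hand side becomes at most
\begin{equation*}
CR^{-\frac14}\|v\|_{L^\infty}+C\sum_{j\le k-2}R^{2n+a_{j+2}}\|\nabla^jF\|_{L^2(\widetilde U_R)} .
\end{equation*}
Summing the squares over $R$, we obtain the bound on $\jx^{a_k}\nabla^kv$. The case $k=2$ also covers the derivatives of order $0$ and $1$.

(ii) By~\eqref{green} with $p=2$, every $G$ with $\jx^{n+2}G\in L^2$ satisfies
\begin{equation*}
R^{-n}\|\cT G\|_{L^2(U_R)}\le C\sum_S\min\{(S/R)^{\lambda-1},R/S\}\,S^{n+2}\|G\|_{L^2(U_S)}.
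\end{equation*}
Schur's test gives $\|\jx^{-n}\cT G\|_{L^2}\le C\|\jx^{n+2}G\|_{L^2}$. Since $\cT$ is symmetric, we deduce by duality that $\|\jx^{-n-2}v\|_{L^2}\le C\|\jx^nF\|_{L^2}$. The terms $k=1,2$ in~\eqref{dual} are then estimated by~\eqref{int2}. Finally, $\Delta v=F/\varrho-\nabla\log\varrho\cdot\nabla v$, so that
\begin{equation*}
|\nabla\Delta v|\le C\jx^{2n}(|F|+|\nabla F|)+C\jx^{-2}|\nabla v|+C\jx^{-1}|\nabla^2v|.
\end{equation*}
We conclude by summing over unit balls $B$, with the weight $\jx^{-n}$, the interior estimate $\|\nabla^3v\|_{L^2(B)}\le C\|\nabla\Delta v\|_{L^2(2B)}+C\|\nabla^2v\|_{L^2(2B)}$.
\end{proof}

\section{Nonlinear estimates}\label{sNL}

We now check that the terms of the force balance equation belong to the spaces $\cF^\ell$.

\begin{prop}\label{Pnl}
For $\Phi,\Psi\in\cX$ and $u\in Z^{J-1}_0$, we have
\begin{gather}
\|Q(\Phi,\Psi)\|_{\cF^{J-3}}+\|\Delta^2(\Phi,\Psi)\|_{\cF^d}\le C\|\Phi\|_\cX\|\Psi\|_\cX,\label{nl1}\\
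\|\dv((\Phi,\Delta\Psi)\nabla u)\|_{\cF^d}\le C\|\Phi\|_\cX\|\Psi\|_\cX\|u\|_{Z_0^{J-1}}.\label{nl2}
\end{gather}
Moreover, let $t\le1$, and suppose that $\|\Psi(s)\|_\cX\le M$ for $0\le s\le t$ and that $\sigma=\rho_\Psi$ satisfies~\eqref{cont}. Then
\begin{equation}\label{nl3}
\|\dv((\sigma(t)-\sigma(0))\nabla u)\|_{\cF^{J-3}}\le Ct^{\frac1J}M^2\|u\|_{Z_0^{J-1}}.
\end{equation}
\end{prop}

\begin{proof}
Let us say that a term $f$ \emph{has weight} $\gamma$ if $\|\jx^\gamma f\|_{L^2}$ is bounded by the right-hand side of the estimate under consideration. We must show that the derivatives of order $k$ have weight $2n+b_k$.

\step1 Proof of~\eqref{nl1}. Let $k\le J-3$. The derivatives of order $k$ of the first part of $Q$ are bounded by products $|\nabla^{j_1}\Phi|\,|\nabla^{j_2}\Psi|$ with $j_1,j_2\ge1$ and $j_1+j_2=k+4$. By~\eqref{pr2}, these have weight $2n+a_{k+3}+\frac34$, which suffices by~\eqref{bk}.

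By~\eqref{Wb}, the derivatives of order $k$ of the second part of $Q$ are bounded by terms
\begin{equation*}
\jx^{-1-j_3}|\nabla^{j_1}\Phi|\,|\nabla^{j_2}\Psi|\qquad\text{and}\qquad|\nabla^{j_1}\Phi|\,|\one_\Omega\nabla^{j_2}\Psi|,
\end{equation*}
where $j_1+j_2+j_3=k+2$ and $j_3\ge1$. By~\eqref{pr1}, the first one has weight $2n+a_{j_1+j_2}+1+j_3\ge2n+a_{k+2}+1$. For the second one, there are two cases. If $j_1+j_2\ge m$, then $k>d$ and $b_k=a_{k+2}\le a_{j_1+j_2}$, so~\eqref{pr1} applies again. If $j_1+j_2<m$, then~\eqref{pt2} and~\eqref{Om} give the weight $2n+m\ge2n+b_k$.

Finally, for $k\le d$, the term $\nabla^k\Delta^2(\Phi,\Psi)$ has weight $2n+a_{k+4}=2n+a_{k+2}+2$ by~\eqref{pr1}.

\step2 Proof of~\eqref{nl2}. Since $d+3\le m-d$, estimate~\eqref{pt1} gives
\begin{equation}\label{nl4}
|\nabla^j(\Phi,\Delta\Psi)|\le C\jx^{-2n-j-\frac32}\|\Phi\|_\cX\|\Psi\|_\cX,\qquad j\le d+1.
\end{equation}
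For $k\le d$ and $j\le k+1$, the product of this term with $\nabla^{k+2-j}u$ has weight $2n+j+\frac32+a_{k+2-j}=2n+a_{k+2}+\frac32$.

\step3 Proof of~\eqref{nl3}. Let $f=\sigma(t)-\sigma(0)=-2\int_0^t\Im(\Psi,\Delta\Psi)$. The derivatives of order $k\le d$ are estimated by~\eqref{nl2}. For $d<k\le J-3$, we need the weight $2n+a_{k+2}$ for $|\nabla^jf|\,|\nabla^{k+2-j}u|$, where $j\le k+1$. We have $\|f\|_{Z^J_{2n}}\le CM^2$ by~\eqref{pr1}, and $\|\jx^{2n}f\|_{L^\infty}\le CtM^2$ by~\eqref{nl4}. We apply~\eqref{pr1} with $\theta=\frac j{k+2}\le1-\frac1J$, and the result follows.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{sPr}

We first solve the damped problem~\eqref{SE}, \eqref{damp} on a time interval that does not depend on $\eps$. We write $\rho_0=\rho(0)$, we denote by $\cT_t$ the operator $\cT$ associated with $\varrho=\rho(t)$, and we let $\cF_0$ be the space of real functions in $\cF^{J-2}$ with zero integral.

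\begin{prop}\label{Pdamp}
Under the assumptions of Theorem~$\ref{T1}$, there are $T\in(0,T_0]$ and $C$ with the following property. For every $0<\eps\le1$, there is $F\in L^2((0,T),\cF_0)$ such that the solution $\Psi$ of~\eqref{SE} with $v=\cT_0F$ satisfies
\begin{equation}\label{unif}
\partial_t(\rho_\Psi-\rho)=-\eps F,\qquad \sup_{0\le t\le T}\|\Psi(t)\|_\cX+\|F\|_{L^2((0,T),\cF^{J-3})}\le C.
\end{equation}
\end{prop}

\begin{proof}
We may assume $T_0\le1$. By~\eqref{adm} and~\eqref{bk}, the functions $\rho$, $\rho_{tt}$ and $\Delta^2\rho$ are bounded in $Z^J_{2n}$, $\cF^{J-2}$ and $\cF^{J-3}$, respectively. Given $\tau\le T_0$ and $F\in L^2((0,\tau),\cF_0)$, we let $v=\cT_0F$, we let $\Psi$ be the solution of~\eqref{SE}, and we set
\begin{equation*}
\sigma=\rho_\Psi,\qquad r=\sigma-\rho,\qquad \Gamma F=-\eps^{-1}r_t .
\end{equation*}
By~\eqref{comp}, $r(0)=r_t(0)=0$. Since $\dv(\rho_0\nabla v)=F$, equation~\eqref{force} reads
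\begin{equation}\label{rtt}
r_{tt}=2F+2\dv((\sigma-\rho_0)\nabla v)+Q(\Psi,\Psi)-\Delta^2\sigma-\rho_{tt}.
\end{equation}
We look for a fixed point of $\Gamma$, and we divide the argument into four steps.

\step1 Local solvability for fixed $\eps$. We claim that $\Gamma$ is bounded and Lipschitz from bounded sets of $L^2((0,\tau),\cF_0)$ into $L^\infty((0,\tau),\cF_0)$, uniformly in $\tau$. By Propositions~\ref{Pell} and~\ref{Plin}, the maps $F\mapsto v\in L^2((0,\tau),Z_0^J)$ and $F\mapsto\Psi\in L^\infty((0,\tau),\cX)$ are bounded and Lipschitz on bounded sets. The function $r_t$ is real and has zero integral. For its derivatives of order $d<k\le J-2$, we have $b_k=a_{k+2}$, and we apply~\eqref{pr1} to the formula
\begin{equation}\label{rt}
r_t=-2\Im(\Psi,\Delta\Psi)+2\Im(\Psi_0,\Delta\Psi_0)-\int_0^t\rho_{tt}.
\end{equation}
For the derivatives of order $k\le d$, we integrate~\eqref{rtt} in time, write $\sigma-\rho_0=-2\int_0^t\Im(\Psi,\Delta\Psi)$, and apply~\eqref{nl1} and~\eqref{nl2}. All these estimates are multilinear, so they apply to differences as well. This proves the claim.

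The value of $\Gamma F$ at time $t$ depends only on the restriction of $F$ to $(0,t)$. Suppose that a fixed point is known on $(0,\tau)$, where $0\le\tau<T_0$, and consider its extensions whose norm in $L^2((\tau,\tau+\delta),\cF_0)$ is at most $1$. Passing from $L^\infty$ to $L^2$ in time gains a factor $\delta^{1/2}$, so $\Gamma$ is a contraction of this set if $\delta\le T_0-\tau$ is small. The smallness required depends only on $\eps$, on the data and on a bound for $\|F\|_{L^2((0,\tau),\cF_0)}$. Hence a fixed point exists, and it can be continued as long as this norm remains bounded.

In what follows, $F$ is a fixed point on $(0,\tau)$, the constants do not depend on $\eps$ or $\tau$, and
\begin{equation*}
M=\sup_{0\le t\le\tau}\|\Psi(t)\|_\cX<\infty,\qquad A=\|F\|_{L^2((0,\tau),\cF^{J-3})}.
\end{equation*}
By Proposition~\ref{Pell}, $\|v\|_{L^2((0,\tau),Z^{J-1}_0)}\le CA$.

\step2 Estimate of the wave function. We show that
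\begin{equation}\label{estM}
M^2\le C+C\tau^{\frac12}(1+A)(1+M^2)+CA^2 .
\end{equation}
By~\eqref{cont} and~\eqref{nl4}, $\jx^{2n}\sigma\le C+C\tau M^2$. Consider next any $L^2$ term in $\|\Psi\|_\cX$ other than $\|\nabla^J\Psi\|_{L^2}$. By~\eqref{en2} and Lemma~\ref{Lmul} with $\ell=J-1$, the time derivative of its square is at most $C(1+\|v\|_{Z^{J-1}_0})M^2$.

It remains to estimate $\|\nabla^J\Psi\|_{L^2}=\|\Delta^\kappa\Psi\|_{L^2}$, where $J=2\kappa$. We have
\begin{equation*}
\frac d{dt}\|\Delta^\kappa\Psi\|_{L^2}^2=2\Im\bigl(\Delta^\kappa\Psi,\Delta^\kappa(V\Psi+W\Psi)\bigr)_{L^2}.
\end{equation*}
The part involving $W$ is at most $CM^2$ by Lemma~\ref{Lmul}. In the expansion of $\Delta^\kappa(V\Psi)$, the term $V\Delta^\kappa\Psi$ does not contribute. The terms in which both $v$ and $\Psi$ are differentiated contribute at most $C\|v\|_{Z^{J-1}_0}M^2$, by~\eqref{pr2} with $k=J-1$. We are left with
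\begin{equation*}
I=-2\int\Delta^\kappa v\;\Im(\Psi,\Delta^\kappa\Psi)\,dx .
\end{equation*}
Applying $\Delta^{\kappa-1}$ to~\eqref{cont}, we find
\begin{equation*}
-2\Im(\Psi,\Delta^\kappa\Psi)=\Delta^{\kappa-1}\sigma_t+P_1,
\end{equation*}
where $P_1$ is a sum of products of two derivatives of $\Psi$, each of order at least $1$, with total order $J$. By~\eqref{pr2} with $k=J-1$ and $k=J$, the functions $\jx^nP_1$ and $\jx^n\nabla P_1$ are bounded in $L^2$ by $CM^2$. Furthermore, $\sigma_t=\rho_t-\eps\dv(\rho_0\nabla v)$, and
\begin{equation*}
\Delta^{\kappa-1}\dv(\rho_0\nabla v)=\rho_0\Delta^\kappa v+\rho_0P_2,\qquad |P_2|\le C\sum_{j=1}^{J-1}|\nabla^jv| .
\end{equation*}
We integrate by parts once in the terms that do not contain $\eps$, which is legitimate since $v\in Z^J_0$. This gives
\begin{equation*}
I=-\int\nabla\Delta^{\kappa-1}v\cdot\nabla(\Delta^{\kappa-1}\rho_t+P_1)-\eps\int\rho_0\bigl(|\Delta^\kappa v|^2+P_2\Delta^\kappa v\bigr).
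\end{equation*}
The last term is at most $\frac\eps4\int\rho_0P_2^2$. Since $a_j\ge-n$ for all $j$, we conclude that
\begin{equation*}
I\le C\|v\|_{Z^{J-1}_0}(1+M^2)+C\|v\|_{Z_0^{J-1}}^2 .
\end{equation*}
Estimate~\eqref{estM} follows by integration in time.

\step3 Estimate of the potential. We show that
\begin{equation}\label{estA}
A\le C\tau^{\frac1J}(1+M^2)(1+A).
\end{equation}
Let $\gamma=n+\frac12$, and write $\widetilde f=\jx^\gamma f$ for any function $f$. Equation~\eqref{rtt} becomes
\begin{equation}\label{plate}
\widetilde r_{tt}+\Delta^2\widetilde r=2\widetilde F+\widetilde G,
\end{equation}
where $G$ is the real function
\begin{equation*}
G=2\dv((\sigma-\rho_0)\nabla v)+Q(\Psi,\Psi)-\rho_{tt}-\Delta^2\rho+\bigl[\jx^{-\gamma}\Delta^2\widetilde r-\Delta^2r\bigr].
\end{equation*}
The derivatives of order $k\le J-3$ of the bracket are bounded by $C\sum_{j\le k+3}\jx^{j-k-4}|\nabla^jr|$. We have $\|r\|_{Z^J_{2n}}\le C(1+M^2)$ by~\eqref{pr1}, and $a_j+k+4-j\ge a_{k+3}+1\ge b_k$ for $j\le k+3$. Using also~\eqref{nl1} and~\eqref{nl3}, we obtain
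\begin{equation}\label{estG}
\|G\|_{L^2((0,\tau),\cF^{J-3})}\le C\tau^{\frac12}(1+M^2)+C\tau^{\frac1J}M^2A .
\end{equation}

Consider the norm $\|\cdot\|_*$ of Lemma~\ref{Len} with $\omega=\jx$, $L=J-3$ and $\nu_k=2n+b_k-\gamma$. These exponents are nonnegative, $|\nu_{k+1}-\nu_k|\le1$, and $\nu_L=0$ by the choice of $\gamma$. By Leibniz's rule and~\eqref{bk}, $\|\widetilde f\|_*$ is equivalent to $\|f\|_{\cF^{J-3}}$. In view of~\eqref{plate}, the function $\zeta=\widetilde r_t+i\Delta\widetilde r\in L^\infty((0,\tau),L^2)$ satisfies
\begin{equation*}
i\zeta_t+\Delta\zeta=i(2\widetilde F+\widetilde G),\qquad \zeta(0)=0,\qquad \Re\zeta=-\eps\widetilde F .
\end{equation*}
Since $F$ and $G$ are real, summing~\eqref{en2} over $k$ yields
\begin{align*}
\frac d{dt}\|\zeta\|_*^2&\le C\|\zeta\|_*^2-4\eps\|\widetilde F\|_*^2+2\eps\|\widetilde F\|_*\|\widetilde G\|_*\\
&\le C\|\zeta\|_*^2-3\eps\|\widetilde F\|_*^2+\eps\|\widetilde G\|_*^2 .
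\end{align*}
We multiply by $e^{-Ct}$, integrate, and divide by $\eps$. This gives $\int_0^\tau\|\widetilde F\|_*^2\le C\int_0^\tau\|\widetilde G\|_*^2$, and~\eqref{estA} follows from~\eqref{estG}.

\step4 Conclusion. Let $\tau\le T$ and suppose that $A\le1$. If $T$ is small, then~\eqref{estM} gives $M\le C_1$, with $C_1$ independent of $\eps$ and $T$. After reducing $T$, estimate~\eqref{estA} gives $A\le\frac12$. Since $A$ depends continuously on $\tau$ and vanishes at $\tau=0$, the bounds $A\le\frac12$ and $M\le C_1$ hold for all $\tau\le T$ for which the fixed point exists. Finally, \eqref{rt} and~\eqref{pr1} give
\begin{equation*}
\|\jx^{2n+b_{J-2}}\nabla^{J-2}F\|_{L^2}\le C\eps^{-1}(1+M^2).
\end{equation*}
Thus $\|F\|_{L^2((0,\tau),\cF_0)}$ remains bounded for fixed $\eps$, and the fixed point extends to $(0,T)$ by Step~1.
\end{proof}

Uniqueness rests on the same cancellation, used at the level of $L^2$.

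\begin{prop}\label{Puniq}
Let $\Psi_0\in\cX$, and let $\Psi_1,\Psi_2$ be the solutions of~\eqref{SE} for two real potentials $v_1,v_2\in L^1((0,T),W^{K,\infty})$. If $\Psi_1$ and $\Psi_2$ have the same admissible density $\rho$ on $[0,T]\times\R^d$, then $v_1-v_2$ is a function of $t$.
\end{prop}

\begin{proof}
Adding a function of $t$ to $v_2$ only changes the phase of $\Psi_2$. We may therefore assume that $u=v_1-v_2$ satisfies $\int u\rho\,dx=0$ for almost all $t$. Set
\begin{equation*}
\chi=\Psi_1-\Psi_2,\qquad \Phi=\tfrac12(\Psi_1+\Psi_2),\qquad g=\Im(\chi,\Phi).
\end{equation*}
Both $\chi$ and $\Phi$ satisfy~\eqref{ptw}. The function $\chi$ solves the equation in~\eqref{SE} with the potential $\frac12(v_1+v_2)$ and the additional source term $\sum_ju(x_j)\Phi$. By antisymmetry,
\begin{equation}\label{u1}
\frac d{dt}\|\chi\|_{L^2}^2=2N\int ug\,dx .
\end{equation}

Taking the difference of the two equations~\eqref{cont}, we get $\dv\Im[(\chi,\nabla\Phi)+(\Phi,\nabla\chi)]=0$, that is,
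\begin{equation*}
\Delta g=2\dv\Im(\chi,\nabla\Phi).
\end{equation*}
Caccioppoli's inequality on unit balls and~\eqref{ptw} then give
\begin{equation}\label{u2}
\|\jx^ng\|_{L^2}+\|\jx^n\nabla g\|_{L^2}\le C\|\chi\|_{L^2}.
\end{equation}
Taking the difference of the two equations~\eqref{force}, we get
\begin{equation}\label{u3}
\dv(\rho\nabla u)=-Q(\Phi,\chi).
\end{equation}
We write $(\partial_\alpha\Phi,\partial_\beta\chi)=\partial_\beta(\partial_\alpha\Phi,\chi)-(\partial_\alpha\partial_\beta\Phi,\chi)$ and use~\eqref{ptw}. It follows that, for every $f\in H^3$ with compact support,
\begin{equation}\label{u4}
\begin{split}
\Bigl|\int\rho\nabla u\cdot\nabla f\Bigr|\le C\|\chi\|_{L^2}\bigl(&\|\jx^{-n-1}\nabla f\|_{L^2}\\
&+\|\jx^{-n}\nabla^2f\|_{L^2}+\|\jx^{-n}\nabla^3f\|_{L^2}\bigr).
\end{split}
\end{equation}
By truncation, \eqref{u4} extends to every $f\in\cE$ for which the norms on the left-hand side of~\eqref{dual} are finite.

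Now let $g_0=g-\rho\int g/\int\rho$. This function has zero integral and satisfies~\eqref{u2}. Moreover $|g_0|\le C\jx^{-2n}$, so that $\jx^{n+1}g_0\in L^2$. With $f=\cT_tg_0$, we deduce from~\eqref{weak}, \eqref{u4}, \eqref{dual} and~\eqref{u2} that
\begin{equation*}
\Bigl|\int ug\Bigr|=\Bigl|\int ug_0\Bigr|=\Bigl|\int\rho\nabla u\cdot\nabla f\Bigr|\le C\|\chi\|_{L^2}^2 .
\end{equation*}
By~\eqref{u1} and Gronwall's lemma, $\chi=0$. Hence $\dv(\rho\nabla u)=0$ by~\eqref{u3}. Since $u(t)$ has finite energy, it is constant for almost all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T1}$]
Let $F_\eps$, $v_\eps=\cT_0F_\eps$ and $\Psi_\eps$ be given by Proposition~\ref{Pdamp}. Along a sequence $\eps\to0$, $F_\eps$ converges weakly in $L^2((0,T),\cF^{J-3})$ to some $F$. Therefore $v_\eps$ converges weakly in $L^2_{\rm loc}$ to $v=\cT_0F\in L^2((0,T),Z^{J-1}_0)$.

By~\eqref{unif} and antisymmetry, $\Psi_\eps(t)$ is bounded in $H^2(\R^{dN})$, and $\langle X\rangle^{n+a_0}\Psi_\eps(t)$ is bounded in $L^2$, where $n+a_0>0$. In addition, $\partial_t\Psi_\eps$ is bounded in $L^2((0,T),L^2)$. By Ascoli's theorem, a subsequence converges in $C([0,T],L^2)$ to a function $\Psi$, which is bounded in $\cX$ and solves~\eqref{SE} with the potential $v$. Since $\rho_{\Psi_\eps}-\rho=-\eps\int_0^tF_\eps\to0$, we obtain~\eqref{goal}.

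Equation~\eqref{force} now shows that
\begin{equation*}
v(t)=\tfrac12\cT_t\bigl(\rho_{tt}+\Delta^2\rho-Q(\Psi,\Psi)\bigr)
\end{equation*}
for almost all $t$. By~\eqref{nl1} and Proposition~\ref{Pell}, $v\in L^\infty((0,T),Z_0^{J-1})$. If $d\ge2$, then $v(t)$ has a limit at infinity, which we may subtract. The last assertion of the theorem is Proposition~\ref{Puniq}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
(i) We adapt Harriman's construction~\cite{Ha}. The function $\rho_0=\rho_{\Psi_0}$ is positive and satisfies $|\nabla^k\rho_0|\le C_k\jx^{-2n-k}$ for all $k$. Choose $N-1$ disjoint open slabs, on each of which $\rho_0$ has integral greater than $1$. We can then find $\eta_2,\dots,\eta_N\in C^\infty_{\rm c}$ with disjoint supports such that $0\le\eta_j<1$ and $\int\eta_j^2\rho_0=1$. Denoting by $x^1$ the first coordinate of $x$, we set, for $j\ge2$,
\begin{equation*}
f_j=\eta_j\sqrt{\rho_0},\qquad f_1=\Bigl(\rho_0-\sum_{j\ge2}f_j^2\Bigr)^{\frac12},\qquad
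\vartheta_j(x)=2\pi\,\frac{\int_{\{z^1<x^1\}}f_1f_j\,dz}{\int f_1f_j\,dz},
\end{equation*}
and $\vartheta_1=0$. Integrating first in the other coordinates, we see that $\int f_1f_je^{i\vartheta_j}=0$ for $j\ge2$. Hence, for any real function $\vartheta$, the functions $\varphi_j=f_je^{i(\vartheta_j+\vartheta)}$ are orthonormal. Their Slater determinant $\Phi_0$ has density $\rho_0$ and current $2\rho_0\nabla\vartheta+2\sum_jf_j^2\nabla\vartheta_j$. We obtain $\dv\cur_{\Phi_0}=\dv\cur_{\Psi_0}$ by choosing
\begin{equation*}
\vartheta=\cT F,\qquad F=\dv\Bigl(\tfrac12\cur_{\Psi_0}-\sum_jf_j^2\nabla\vartheta_j\Bigr),
\end{equation*}
where $\cT$ is associated with $\varrho=\rho_0$. We have $\int F=0$ and $|\nabla^kF|\le C_k\jx^{-2n-2-k}$. By Lemma~\ref{Lgreen} and the interior estimates, which now hold at every order, $|\nabla^k\vartheta|\le C_k\jx^{-k}\log(2+|x|)$. Since $a_k\le k-\frac d2-\frac14$, it follows that $\varphi_1\in Z^J_n$. The other orbitals belong to $C^\infty_{\rm c}$, so $\mu$ is bounded on the support of $\Phi_0$. Thus $\Phi_0\in\cX$.

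(ii) We show that $\rho=\rho_\Psi$ is admissible for a short time. For every choice of $m,K,J$ in~\eqref{par}, we have $\Psi_0\in\cX$ and $\vext\in L^\infty((0,1),Z^J_0)$. Applying Proposition~\ref{Plin}, \eqref{pt1} and~\eqref{Om} with arbitrarily large $m$, we find that on $[0,1]\times\R^d$
\begin{equation*}
|\nabla^k\Psi|\le C_k\jx^{-n-k+\frac14},\qquad |\one_\Omega\nabla^k\Psi|\le C_{k,\ell}\jx^{-\ell}
\end{equation*}
for all $k,\ell$. By~\eqref{cont}, $|\nabla^k\rho_t|\le C_k\jx^{-2n-k-\frac32}$. Integrating in time and using~\eqref{low0}, we get
\begin{equation*}
|\nabla^k\rho|\le C_k\jx^{-2n-k},\qquad \rho\ge(c-Ct)\jx^{-2n}
\end{equation*}
with $c>0$. Finally, \eqref{force} and~\eqref{Wb} give $|\nabla^k\rho_{tt}|\le C_k\jx^{-2n-k-\frac52}$. Hence $\rho$ is admissible on $[0,T_0]\times\R^d$ for some $T_0>0$.

We apply Theorem~\ref{T1} to $\rho$, with $w=0$ and the initial state $\Phi_0$. When $w=0$, the solution of~\eqref{SE} is the Slater determinant of the solutions of~\eqref{KS}. These remain orthonormal, so its density is $\sum_j|\phi_j|^2$. The existence and the uniqueness of $\vks$ follow.
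\end{proof}

We end with the example announced in the introduction. Let $N=2$, $w=0$, and $\rho_0=ce^{-2\jx}$ with $\int\rho_0=2$. Choose a real, odd function $\vartheta\in C^\infty_{\rm c}(\R^d)$ such that $\int\rho_0\sin^2\vartheta=1$. The functions $\varphi_1=\sqrt{\rho_0}\cos\vartheta$ and $\varphi_2=\sqrt{\rho_0}\sin\vartheta$ are real and orthonormal, and all their derivatives are $O(\sqrt{\rho_0})$. Their Slater determinant $\Psi_0$ satisfies~\eqref{comp} for the stationary density $\rho(t)\equiv\rho_0$.

\begin{prop}\label{Pexp}
Let $\Psi_0$ be as above and let $T>0$. If $v\in L^\infty((0,T)\times\R^d)$ is real and $v(t,x)\to0$ as $|x|\to\infty$ for almost all $t$, then the solution of~\eqref{SE} satisfies $\rho_{\Psi(T)}\ne\rho_0$.
\end{prop}

\begin{proof}
We use the following case of the main theorem of Kenig, Ponce and Vega~\cite{KPV}. Let $u\in C([0,1],L^2(\R^d))$ solve $u_t=i(\Delta u+qu)$, where $q$ is bounded and $\|q\|_{L^1((0,1),L^\infty(\{|x|>s\}))}\to0$ as $s\to\infty$. If $e^{a|x|}u(0)\in L^2$ for some $a>0$ and $u(1)$ has compact support, then $u\equiv0$.

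Let $\phi_2$ solve~\eqref{KS} with the potential $v$. If $\rho_{\Psi(T)}=\rho_0$, then $|\phi_2(T)|\le\sqrt{\rho_0}$, while $\phi_2(0)$ has compact support. The quoted theorem applies to $u(t,x)=\overline{\phi_2}(T-Tt,\sqrt T x)$, the condition on $q$ being satisfied by dominated convergence. It gives $\varphi_2=0$, which is a contradiction.
\end{proof}

\appendix
\section{Pointwise and product estimates}\label{sApp}

The two lemmas below hold for functions with values in any Hilbert space. Given $f\in Z^\ell_p$, we set $f_R(x)=R^pf(Rx)$ on $R^{-1}U_R$, which is a fixed annulus for $R\ge2$. Let $e_k=k-\frac d2-a_k$. Then $\|\jx^{p+a_k}\nabla^kf\|_{L^2(U_R)}$ is comparable to $R^{-e_k}\|\nabla^kf_R\|_{L^2}$. By~\eqref{ak}, the sequence $e_k$ is nondecreasing and equals $\frac14$ for $k\le m$. Consequently,
\begin{equation}\label{dy}
\sum_RR^{-2e_k}\|f_R\|_{H^k}^2\le C\sum_{j\le k}\|\jx^{p+a_j}\nabla^jf\|_{L^2}^2 .
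\end{equation}

\begin{lem}
For all $x\in\R^d$,
\begin{align}
|\nabla^kf(x)|&\le C\jx^{-p-k+\frac14}\sum_{j\le m}\|\jx^{p+a_j}\nabla^jf\|_{L^2}&&\text{if }k\le m-d,\label{pt1}\\
|\nabla^kf(x)|&\le C\jx^{-p}\|f\|_{Z_p^{J-1}}&&\text{if }k\le K.\label{pt2}
\end{align}
\end{lem}

\begin{proof}
Estimate~\eqref{pt1} follows from~\eqref{dy} at the order $m$ and the embedding $H^d\hookrightarrow L^\infty$ applied to $\nabla^kf_R$. It implies~\eqref{pt2} for $1\le k\le m-d$, and the case $k=0$ is part of the definition of the norm. If $m-d<k\le K$, then $a_j\ge0$ for $k\le j\le k+d$, because $K+d\le J-2n$. We then apply Sobolev's inequality on the unit ball centered at $x$.
\end{proof}

\begin{lem}
Let $0\le j\le k\le J$ and $\theta=j/k$, with $\theta=0$ if $k=0$. Then
\begin{equation}\label{pr1}
\bigl\|\jx^{p+q+a_k}|\nabla^jf|\,|\nabla^{k-j}g|\bigr\|_{L^2}\le C\|\jx^pf\|_{L^\infty}^{1-\theta}\|f\|_{Z^k_p}^\theta\|g\|_{Z^k_q}.
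\end{equation}
If $j_1,j_2\ge1$, $j_1+j_2=k+1$ and $\max\{k,m\}\le\ell\le J$, then
\begin{equation}\label{pr2}
\bigl\|\jx^{p+q+a_k+\frac34}|\nabla^{j_1}f|\,|\nabla^{j_2}g|\bigr\|_{L^2}\le C\|f\|_{Z^\ell_p}\|g\|_{Z^\ell_q}.
\end{equation}
\end{lem}

\begin{proof}
Let $g_R(x)=R^qg(Rx)$. We use H\"older's inequality and the Gagliardo--Nirenberg inequality $\|\nabla^jh\|_{L^{2k/j}}\le C\|h\|_{L^\infty}^{1-j/k}\|h\|_{H^k}^{j/k}$, whose usual proof by extension and integration by parts applies to Hilbert-valued functions. They give
\begin{equation}\label{GN}
\bigl\||\nabla^jf_R|\,|\nabla^{k-j}g_R|\bigr\|_{L^2}\le C\bigl(\|f_R\|_{H^k}\|g_R\|_{L^\infty}\bigr)^\theta\bigl(\|f_R\|_{L^\infty}\|g_R\|_{H^k}\bigr)^{1-\theta}.
\end{equation}
We multiply by $R^{-e_k}$ and sum the squares over $R$. Estimate~\eqref{pr1} follows from H\"older's inequality and~\eqref{dy}.

The $L^2(U_R)$ norm of the function in~\eqref{pr2} is comparable to
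\begin{equation*}
R^{-e_k-\frac14}\bigl\||\nabla^{j_1}f_R|\,|\nabla^{j_2}g_R|\bigr\|_{L^2}.
\end{equation*}
We apply~\eqref{GN} to $\nabla f_R$ and $\nabla g_R$, with $k-1$ in place of $k$. By~\eqref{pt1}, $\|\nabla f_R\|_{L^\infty}\le CR^{\frac14}\|f\|_{Z^\ell_p}$, and similarly for $g$. Summing the squares and using~\eqref{dy} once more, we obtain~\eqref{pr2}.
\end{proof}

\end{document}
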